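# Multistage Vertex Deletion with Few Extra Changes: A Trichotomy for Minor-Closed Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multistage Vertex Cover one seeks a vertex cover of size at most $k$ for each graph in a sequence, with at most $\ell$ changes from one cover to the next. The problem is W[1]-hard for the parameter $k$. We show that one extra change per step removes this hardness. In time $k^{O(k)}$ times a polynomial, one can either find covers of size at most $k$ with at most $\ell+1$ changes per step, or conclude that $\ell$ changes do not suffice. More generally, assuming $\mathrm{FPT}\ne\mathrm W[1]$, we determine how many extra changes a fixed-parameter algorithm needs for vertex deletion to *every* class defined by connected excluded minors. There are three possibilities: one (as for Vertex Cover), two (as for Feedback Vertex Set), or no computable sublinear function of $k$ suffices (as for Vertex Planarization).

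## 1 Introduction

For a graph class $\mathcal C$, the problem $\mathcal C$-Deletion asks for at most $k$ vertices whose removal leaves a graph in $\mathcal C$. Edgeless graphs, forests, and planar graphs give Vertex Cover, Feedback Vertex Set, and Vertex Planarization. For each minor-closed class, the problem is fixed-parameter tractable in $k$ [19, 21]. We study it in the multistage model [9, 14], where the graph evolves and the solution may change only slowly. We use the formulation that Fluschnik, Niedermeier, Rohm, and Zschoche [10] introduced for Vertex Cover.

> **Multistage $\mathcal C$-Deletion**
>
> **Input:** Graphs $G_1,\dots,G_\tau$ on a common set $V$ of $n$ vertices, and integers $k\ge1$, $\ell\ge0$.
>
> **Question:** Is there a *$(k,\ell)$-solution*, that is, a sequence $S_1,\dots,S_\tau\subseteq V$ with
> (i) $|S_t|\le k$ and $G_t-S_t\in\mathcal C$ for all $t$, and
> (ii) $|S_t\triangle S_{t+1}|\le\ell$ for all $t<\tau$?

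Fluschnik et al. solved Multistage Vertex Cover in $O(\tau n^{2k+1})$ time and proved it W[1]-hard for $k$. So even the simplest deletion problem loses its tractability in this model. We ask how much of it can be recovered.

An algorithm has *excess* $c$ if it either outputs a $(k,\ell+c)$-solution or correctly reports that there is no $(k,\ell)$-solution. Such an algorithm must respect the size bound $k$ exactly. Solving each graph separately gives excess $2k$.

**Related Work.** Parameterized hardness is common in the multistage model, for instance for paths [11] and committee elections [4]. Positive results usually add a parameter. Multistage Vertex Cover is fixed-parameter tractable in $k+\tau$ [10]. Heeger et al. [15] instead add the *total* number of changes, using the full kernels of Damaschke [8]. Agrawal et al. [1] treat Feedback Vertex Set with $\ell=0$. They prove tractability in $k+\tau$ and W[2]-hardness in $k$.

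Work on approximation has addressed costs summed over time. Bampis et al. [2] give a 2-approximation for such a version of Vertex Cover, and Chimani et al. [5] give a framework for subgraph problems. If each graph has one edge, then an algorithm of Chiplunkar and Vishwanathan [6] uses $2k$ vertices and at most twice the optimal total movement. We know of no earlier fixed-parameter approximation of the per-step bound $\ell$.

On the structural side, the closest earlier result is due to Guo et al. [13]. They describe all small minimal feedback vertex sets by few *compact representations*. Saito and Tamura [20] develop related representations for generalized feedback vertex sets.

**Our Contributions.** A class $\mathcal C$ is *admissible* if it is closed under minors and disjoint unions, contains $K_1$, and does not contain all graphs. It is *finitely based* if it is defined by finitely many forbidden subgraphs. An *$m$-comparator* is a graph $E$ with distinct vertices $a_1,\dots,a_m,b_1,\dots,b_m$ such that
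$$E-\{a_i,b_j\}\in\mathcal C\iff i=j.$$
The class *encodes equality* if $m$-comparators exist for all $m$.

**Theorem 1.1.** *For each admissible class $\mathcal C$, exactly one of the following cases applies to Multistage $\mathcal C$-Deletion. The negative statements concern fixed-parameter algorithms for the parameter $k$ and assume $\mathrm{FPT}\neq\mathrm W[1]$.*

1. *$\mathcal C$ is finitely based. Then excess $1$ is achievable in $k^{O(k)}\tau n^{O(1)}$ time. Excess $0$ is not achievable, even if the output sets may have size $g(k)$ for any computable $g$.*
2. *$\mathcal C$ is not finitely based and does not encode equality. Then excess $2$ is achievable in $f(k)\tau n^{O(1)}$ time for a computable $f$. Excess $1$ is not achievable.*
3. *$\mathcal C$ encodes equality. Then no computable excess $g(k)\in o(k)$ is achievable, even if $\ell=0$ and the output sets may have size $k+g(k)$.*

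Two simple tests separate the last two cases for the familiar classes (see Table 1). The *square chain* of length $m$ consists of vertices $c_0,\dots,c_m$ and, for $1\le i\le m$, vertices $a_i,b_i$ adjacent to both $c_{i-1}$ and $c_i$. A class that omits some square chain does not encode equality. A class that contains all cacti does.

**Table 1.** The least excess achievable in fixed-parameter time.

| Class $\mathcal C$ | Least excess | Lower bound |
|---|---|---|
| edgeless graphs; bounded component size; bounded treedepth | $1$ | Prop. 6.1 |
| forests; linear forests; pathwidth at most one; pseudoforests | $2$ | Prop. 6.3 |
| cacti; outerplanar; treewidth at most $w$ for $w\ge2$; planar | not $o(k)$ | Prop. 6.4 |

The proof has two main parts. First, with a few extra changes one can renew the vertices of a solution in turn, so that each vertex has to be chosen for only $k$ consecutive graphs. This yields an algorithm whenever each graph has few types of interchangeable vertices. Second, we show that every admissible class either bounds the number of types in terms of $k$, or encodes equality with small gadgets.

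**Outline.** Sections 2 and 3 fix notation and introduce types. Section 4 gives the algorithms, Section 5 the structural result, and Section 6 the lower bounds. Section 7 lists open questions.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. Throughout, $\mathcal C$ is a fixed admissible class, and constants may depend on it. A *deletion set* of $G$ is a set $X$ with $G-X\in\mathcal C$. Supersets of deletion sets are deletion sets.

**Temporal Graphs.** We call $G_t$ the $t$-th *layer*. *Step* $t$ is the transition from layer $t$ to layer $t+1$. In our constructions, a vertex that is not mentioned in a layer is isolated there.

**Graph Minors.** Graphs are finite and simple. A *cactus* is a graph in which any two cycles share at most one vertex. A *separation* of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its *order* is $|L\cap R|$. We use the following standard facts.

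- $\mathcal C$ has finitely many excluded minors [19], and hence finitely many excluded topological minors. Membership in $\mathcal C$ is decidable in polynomial time and expressible in monadic second-order logic (MSO).
- If $\mathcal C$ has unbounded treewidth, then it contains all planar graphs [19].
- Given $G$, $w$, and an MSO formula $\psi$, one can either evaluate $\psi$ on $G$ or find that $G$ has treewidth more than $w$, in time $f(w,\psi)n^{O(1)}$ for a computable $f$ [3, 7].

**Parameterized Complexity Theory.** A fixed-parameter algorithm runs in time $f(k)$ times a polynomial in the input size, where $f$ is computable. Parameterized by solution size, Multicolored Clique is W[1]-hard and Hitting Set is W[2]-hard. The next result was stated for Dominating Set, a special case of Hitting Set.

**Theorem 2.1** (Karthik C. S., Laekhanukit, and Manurangsi [16]). *Let $F$ be computable. Unless $\mathrm{FPT}=\mathrm W[1]$, no fixed-parameter algorithm with parameter $q$ finds a hitting set of size at most $F(q)$ whenever one of size at most $q$ exists.*

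## 3 Basic Observations

Fix a graph $G$ and $k\ge 1$. A vertex is *relevant* if it lies in an inclusion-minimal deletion set of size at most $k$. Vertices $u$ and $v$ have the same *type* if, for every $X\subseteq V(G)$ with $|X|<k$,
$$X\cup\{u\}\text{ is a deletion set}\iff X\cup\{v\}\text{ is a deletion set}.$$
Here $X$ may contain $u$ or $v$. Having the same type is an equivalence relation.

**Observation 3.1.** *Let $S$ be a deletion set with $|S|\le k$.*

1. *The relevant vertices of $S$ form a deletion set.*
2. *If $\varphi$ maps each vertex of $S$ to a vertex of the same type, then $\varphi(S)$ is a deletion set.*

*Proof.* For (1), take a minimal deletion set inside $S$. For (2), replace the vertices one at a time. The map $\varphi$ need not be injective. ∎

**Observation 3.2.** *If $\mathcal C$ is finitely based, then the number of relevant vertices is polynomial in $k$, and they can be computed in $2^{O(k)}n^{O(1)}$ time.*

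*Proof.* Let $h$ bound the order of the forbidden subgraphs. The deletion sets are the hitting sets of a family of sets of size at most $h$. The usual search tree with at most $h^k$ leaves lists all minimal ones of size at most $k$. Their union has $O(k^h)$ elements [8]. ∎

**Observation 3.3.** *An $m$-comparator has at least $m$ types for $k=2$. Consequently, no finitely based class encodes equality.*

*Proof.* The set $X=\{b_i\}$ distinguishes $a_i$ from every other $a_j$. By Observation 3.1(1), all irrelevant vertices have the same type. So Observation 3.2 bounds the number of types for a finitely based class. ∎

## 4 Algorithms with Small Excess

In this section we prove the following. It also shows that the extra changes can be made rare.

**Theorem 4.1.** *Let $\lambda\ge1$ and $d\ge2$ be integers.*

1. *If each layer is given with its relevant vertices, at most $d$ many, then excess $1$ is achievable in $(\lambda kd)^{O(k)}\tau n^{O(1)}$ time.*
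2. *If each layer is given with its partition into types, at most $d$ many, then excess $2$ is achievable in $d^{O(\lambda k^2)}\tau n^{O(1)}$ time.*

*In both cases, the output makes more than $\ell$ changes only in steps divisible by $\lambda$.*

A *segment* is a pair $(v,I)$ of a vertex and an interval $I\subseteq[\tau]$. We first cut a solution into short segments, with at most one cut in any step.

**Lemma 4.2.** *For every $(k,\ell)$-solution $(S_1,\dots,S_\tau)$ there is a family of segments $(v,I)$ with $|I|\le\lambda k$ such that:*

1. *for each $v$, the intervals of its segments partition $\{t\mid v\in S_t\}$;*
2. *for each step $t$, every vertex of $S_t\cap S_{t+1}$ has a segment containing both $t$ and $t+1$, with at most one exception if $\lambda$ divides $t$ and none otherwise.*

*Proof.* Start with all segments $(v,I)$ where $I$ is a maximal interval during which $v$ is in the solution. Each layer lies in at most $k$ of them. Coloring greedily by left endpoint, we obtain colors $0,\dots,k-1$ such that segments of equal color have disjoint intervals.

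At each step $t=\lambda j$, cut the segment of color $j\bmod k$ that contains $t$ and $t+1$, if there is one. Among any $\lambda k$ consecutive steps, every color has its turn. Hence no remaining segment contains $\lambda k+1$ layers. ∎

*Proof of Theorem 4.1.* Let $c=1$ in case (1) and $c=2$ in case (2). Put $\ell_t=\ell+c$ if $\lambda$ divides $t$, and $\ell_t=\ell$ otherwise. We define small *pools* $P_t\subseteq V$ that depend only on the input. We then turn any $(k,\ell)$-solution into deletion sets $S_t'\subseteq P_t$ with
$$|S'_t|\le k\quad\text{and}\quad|S'_t\triangle S'_{t+1}|\le\ell_t.$$
Both cases start from the segments of Lemma 4.2.

*Case (1).* Let $P_t$ consist of the vertices that are relevant in some layer $t'$ with $|t-t'|<\lambda k$. Then $|P_t|\le2\lambda kd$.

Discard every segment $(v,I)$ such that $v$ is relevant in no layer of $I$. Let $S'_t$ consist of the vertices of the remaining segments containing $t$. Then $S'_t\subseteq S_t\cap P_t$. Moreover, $S_t'$ contains all vertices of $S_t$ that are relevant in $G_t$, so it is a deletion set. A vertex of $S'_t\triangle S'_{t+1}$ either lies in $S_t\triangle S_{t+1}$ or is the exception of step $t$. This gives the bound $\ell_t$.

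*Case (2).* Order $V$ arbitrarily. Let $\rho(v,I)$ be the first vertex that has the same type as $v$ in every layer of $I$. For fixed $I$, this takes at most $d^{|I|}$ values. Put
$$P_t=\{\rho(v,I)\mid v\in V,\ t\in I,\ |I|\le\lambda k\}.$$
Then $|P_t|\le(\lambda k)^2d^{\lambda k}$.

Let $S'_t$ consist of the vertices $\rho(v,I)$ for the segments $(v,I)$ with $t\in I$. It has at most $k$ elements and is a deletion set by Observation 3.1(2). Each vertex of $S'_t\triangle S'_{t+1}$ comes from a segment that ends at $t$ or starts at $t+1$. There is one such segment for each vertex of $S_t\triangle S_{t+1}$, and two for the exception. This again gives $\ell_t$.

*The algorithm.* We restrict the configuration graph of [10] to the pools. Its nodes are the pairs $(t,S)$ where $S\subseteq P_t$ is a deletion set of $G_t$ of size at most $k$. There is an arc from $(t,S)$ to $(t+1,S')$ if $|S\triangle S'|\le\ell_t$.

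A path from layer $1$ to layer $\tau$ is a valid output. If there is no such path, then by the above there is no $(k,\ell)$-solution. Layer $t$ has at most $(|P_t|+1)^k$ nodes, which gives the running times. ∎

**Remark 4.3.** The proof uses only that feasibility can be tested efficiently and is preserved under supersets. So excess $1$ is also achievable for multistage $h$-Hitting Set with fixed $h$, and hence for Cluster Vertex Deletion. For $\lambda=\tau$, the algorithms are exact and fixed-parameter in $k+\tau+d$.

## 5 Few Types or Comparators

In this section we determine when Theorem 4.1(2) applies.

**Theorem 5.1.** *Exactly one of the following holds.*

- *(a) $\mathcal C$ has bounded treewidth, and there is a computable function $d$ such that, for every $k$, every graph has at most $d(k)$ types.*
- *(b) For every $m$, an $m$-comparator can be constructed in time polynomial in $m$.*

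*If $\mathcal C$ contains all cacti, then (b) holds. If (b) holds, then $\mathcal C$ contains all square chains.*

We begin with the classes that contain all cacti.

**Lemma 5.2.** *If $\mathcal C$ contains all cacti, then (b) holds.*

*Proof.* For a graph $H$, obtain $H^r$ by attaching $r$ square chains of length $r$ to each vertex, identifying that vertex with $c_0$. Choose $H$ with the fewest edges such that $H^r\notin\mathcal C$ for some $r$. Since $\mathcal C$ contains all cacti, $H$ has an edge $uv$.

In $H^r$, replace $uv$ by a square chain of length $m$ with $c_0=u$ and $c_m=v$. Now delete $a_i$ and $b_j$ from this chain. If $i\ne j$, then a $u$-$v$ path survives in the chain, so the result has $H^r$ as a minor. If $i=j$, then the result is a subgraph of $(H-uv)^{r+m}$, which lies in $\mathcal C$. ∎

All remaining classes have bounded treewidth. For these, we show that a graph with many types contains a long uniform strip (Section 5.2). Inside such a strip, deleting vertices matters only through the number of disjoint paths that still cross it (Section 5.1). Repeating a suitable part of the strip then gives comparators (Section 5.3). Linked decompositions [22] and the composition of boundaried graphs [7] are standard tools, which we combine here with the minor order.

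### 5.1 Pieces and Flows

Fix a finite set $A$ and an integer $p\ge0$. A *piece* is a graph whose vertex set contains $A$, with distinct *left terminals* $s_1,\dots,s_p$ and distinct *right terminals* $t_1,\dots,t_p$ outside $A$. A left terminal may also be a right terminal. The non-terminals outside $A$ are *inner* vertices.

The product $PQ$ arises from disjoint copies of $P$ and $Q$ by identifying the two copies of $A$, and identifying $t_a$ of $P$ with $s_a$ of $Q$ for each $a$. It has the left terminals of $P$ and the right terminals of $Q$. The graph $\langle P\rangle$ arises from $P$ by identifying $s_a$ with $t_a$ for each $a$. We discard loops and merge parallel edges. The product is associative, and $\langle PQ\rangle$ is isomorphic to $\langle QP\rangle$.

Write $P\preceq Q$ if, for all pieces $K$ and all $A'\subseteq A$,
$$\langle KQ\rangle-A'\in\mathcal C\ \Longrightarrow\ \langle KP\rangle-A'\in\mathcal C.$$
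Write $P\equiv Q$ if $P\preceq Q\preceq P$. We use three properties.

- **(P1)** If $P\preceq P'$ and $Q\preceq Q'$, then $PQ\preceq P'Q'$.
- **(P2)** If a piece $P$ arises from $Q$ by deleting edges, deleting inner vertices, and contracting edges of $Q-A$, then $P\preceq Q$.
- **(P3)** The number of $\equiv$-classes is bounded by a computable function of $|A|+p$.

Property (P1) follows by moving factors cyclically into $K$. Property (P2) holds because $\mathcal C$ is minor-closed. Property (P3) is the finite-index property of MSO [7]: the class of $P$ is determined by the MSO sentences of a fixed quantifier rank that $P$ satisfies, with $A$ and the terminals as constants.

A *linkage* of $P$ is a family of disjoint paths in $P-A$, each having its first vertex as its only left terminal and its last vertex as its only right terminal. It *induces* the partial injection $\pi$ of $[p]$ for which $s_a$ is joined to $t_{\pi(a)}$.

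Let $\operatorname{flow}(P)$ be the maximum size of a linkage. By Menger's theorem, this is the least order of a separation of $P-A$ with all left terminals on one side and all right terminals on the other. The flow of a product is at most the flow of each factor.

**Definition 5.3.** A *brick* is a piece $B$ with $BB\equiv B$ such that, for all $I,J\subseteq[p]$ of equal size, some linkage of $B$ induces a bijection from $I$ to $J$.

The next lemma is the key step. Between two bricks, a piece below $B$ is determined by its flow.

**Lemma 5.4.** *Let $B$ be a brick and let $U,U'\preceq B$. If $\operatorname{flow}(U)\le\operatorname{flow}(U')$, then $BUB\preceq BU'B$.*

*Proof.* For a partial injection $\pi$, let $[\pi]$ be the edgeless piece without inner vertices in which $s_a=t_b$ exactly if $\pi(a)=b$. We compose maps from left to right. By (P2), we have $[\pi\sigma]\preceq[\pi][\sigma]$. Also by (P2), $[\pi]\preceq P$ whenever a linkage of $P$ induces $\pi$.

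Call $\pi$ *small* if $[\pi]\preceq B$. As $BB\equiv B$, compositions of small maps are small. As $B$ is a brick, there is a small bijection between any two subsets of $[p]$ of equal size. Inverses of small maps are small too. Indeed, for a small bijection $\pi\colon I\to J$, take a small bijection $\sigma\colon J\to I$. Some power $(\pi\sigma)^r$ with $r\ge1$ is the identity on $I$, and so $\pi^{-1}=\sigma(\pi\sigma)^{r-1}$.

Take a maximum linkage of $U$ and let $\pi$ be the map it induces. Then $\pi$ is small. We claim that
$$U\preceq U[\pi^{-1}]U.\tag{1}$$

Let $(L,R)$ be a separation of $U-A$ of order $\operatorname{flow}(U)$, with the left terminals in $L$ and the right terminals in $R$. The linkage path starting at $s_a$ meets $L\cap R$ in exactly one vertex $v_a$. Its *head*, from $s_a$ to $v_a$, lies in $L$. Its *tail*, from $v_a$ to $t_{\pi(a)}$, lies in $R$.

In $U[\pi^{-1}]U$, the vertex $t_{\pi(a)}$ of the first copy is identified with $s_a$ of the second. Keep $U[L\cup A]$ and the tails in the first copy. Keep $U[R\cup A]$ and the heads in the second copy. For each $a$, a tail and a head now form a path between the two copies of $v_a$. Contracting these paths gives $U$, which proves (1).

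Since $\operatorname{flow}(U')\ge\operatorname{flow}(U)$, some linkage of $U'$ induces a map $\pi'$ whose domain is as large as that of $\pi$. This map is small. Take a small bijection $\alpha$ from the domain of $\pi^{-1}$ to the domain of $\pi'$. Then $\beta=(\pi')^{-1}\alpha^{-1}\pi^{-1}$ is small, and $\pi^{-1}=\alpha\pi'\beta$. Therefore
$$BUB\preceq BU[\pi^{-1}]UB\preceq B[\pi^{-1}]B\preceq B[\alpha][\pi'][\beta]B\preceq BU'B.\qquad∎$$

### 5.2 Finding a Uniform Strip

**Lemma 5.5.** *There is a computable function $\nu$ with the following property. Let $G$ have treewidth at most $w$, let $h\ge2$, and let $Z\subseteq V(G)$ with $|Z|\ge\nu(w,h)$. Then, for some $A$ and $p$, we can write $G=\langle KB_1\cdots B_h\rangle$ such that:*

- **(S1)** *each $B_i$ has an inner vertex in $Z$, and its left and right terminals are disjoint;*
- **(S2)** *each $B_i$ has a linkage that induces the identity on $[p]$ and whose paths, called rails, all lie in the same component of $B_i-A$;*
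- **(S3)** *all products $B_i\cdots B_j$ with $i\le j$ are equivalent under $\equiv$.*

*Moreover, $B:=B_1^{2p+1}$ is a brick, and $B\equiv B_1$.*

*Proof.* Call a sequence of separations $(L_1,R_1),\dots,(L_N,R_N)$ of order at most $w+1$ *marked* if, for each $i<N$,

- $L_i\subseteq L_{i+1}$ and $R_i\supseteq R_{i+1}$, and
- there is a vertex $z_i\in Z\setminus(L_i\cup R_{i+1})$.

Subsequences of marked sequences are marked. Put $T_i=L_i\cap R_i$ and $G_{ij}=G[R_i\cap L_j]$. Each stage below retains a sequence of any prescribed length, provided its input is longer than a computable bound. This defines $\nu$.

*Stage 1: a marked sequence.* Take a nice tree decomposition of width at most $w$ with empty leaf bags. Each node defines a separation $(L,R)$, where $L$ is the union of the bags in its subtree and $L\cap R$ is its bag. Walk from the root to a leaf, always choosing a child that maximizes $|L\cap Z|$. In one move, $|L\cap Z|+1$ at most halves, so it takes at least $\log_2|Z|$ values. Keep one node for every $(w+2)$-th value, ordered towards the root. Bags have at most $w+1$ vertices, so this sequence is marked.

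*Stage 2: disjoint paths.* Color each pair $i<j$ by the maximum number of disjoint $T_i$-$T_j$ paths in $G_{ij}$. By Ramsey's theorem, we may assume that all pairs have the same color $q$. Fix $q$ disjoint $T_1$-$T_N$ paths.

By Menger's theorem, for each $i$ there is a separation of order $q$ nested between the $(2i-1)$-th and the $2i$-th. These separations form a marked sequence, and we continue with it. Now each $T_i$ consists of exactly one vertex from each fixed path. In particular, each path meets $G_{ij}$ in its subpath from $T_i$ to $T_j$.

*Stage 3: the set $A$.* Color $i<j$ by two data. The first is the set of paths that meet $T_i\cap T_j$. The second is the partition of the other paths according to their component in $G_{ij}-(T_i\cap T_j)$. By Ramsey's theorem, we may assume that all pairs have the same color. Then $T_i\cap T_j$ is the same set $A$ for all $i<j$. Call the paths avoiding $A$ *rails*.

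*Stage 4: the pieces.* Consider the components of $G_{1N}-A$. At most $w+1$ of them meet rails. So either many $z_i$ lie in components without rails, or many lie in a single component with rails.

A component without rails avoids every $T_i$. Hence it is a component of $G-A$ and contains at most one $z_i$. In the first case, put $p=0$ and take the pieces $G[V(H)\cup A]$, where $H$ ranges over such components that contain some $z_i$.

In the second case, let $H$ be that component and $p$ its number of rails. Thin out the sequence, keeping its first and last member, so that all $z_i$ can be chosen in $H$. Put
$$B_i=G[(V(H)\cap R_i\cap L_{i+1})\cup A].$$
Its left and right terminals are the vertices of $H$ in $T_i$ and $T_{i+1}$, numbered by their rails. By Stage 3, the rails of $H$ lie in one component of $B_i-A$.

In both cases (S1) and (S2) hold. Inner vertices of the product of all pieces have no neighbors outside this product. Deleting them from $G$ gives a suitable piece $K$.

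*Stage 5: uniformity.* Color $i<j$ by the $\equiv$-class of $B_i\cdots B_{j-1}$. Since $|A|+p\le w+1$, (P3) bounds the number of colors. By Ramsey's theorem, we can merge consecutive pieces so that (S3) holds, absorbing unused pieces into $K$. Merging preserves (S1) and (S2).

*The brick.* We have $B_1B_1\equiv B_1B_2\equiv B_1$. Hence $B\equiv B_1$ and $BB\equiv B$.

Let $I,J\subseteq[p]$ be nonempty and of equal size. Delete from $B-A$ the left terminals with index outside $I$ and the right terminals with index outside $J$. A set of fewer than $|I|$ vertices misses a rail with index in $I$ and a rail with index in $J$. It meets at most $2p-2$ copies of $B_1$, so it also misses a copy other than the first and the last. The two rails are connected within that copy. So the set does not separate the remaining left terminals from the remaining right terminals, and Menger's theorem gives the required linkage. ∎

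### 5.3 Proof of Theorem 5.1

By Observation 3.3, (a) and (b) exclude each other. If $\mathcal C$ has unbounded treewidth, then it contains all cacti, including all square chains, and Lemma 5.2 applies.

So let $\mathcal C$ have treewidth at most $w$, and put $d(k)=\nu(w+k,4k+1)\ge1$. Suppose that, for some $k$, some graph $G$ has more than $d(k)$ types. We derive (b) and show that $\mathcal C$ contains all square chains.

As $G$ has two different types, it has a deletion set of size at most $k$. So its treewidth is at most $w+k$. Let $Z$ contain one vertex of each type, and apply Lemma 5.5 with $h=4k+1$. Let $z_i\in Z$ be an inner vertex of $B_i$, and let $B$ be the brick.

**A threshold.** Each value $\operatorname{flow}(B_i-z_i)$ is $p-1$ or $p$. So two of the vertices $z_{2k},z_{2k+1},z_{2k+2}$, say $z$ and $z'$, give the same value. They have different types. After possibly exchanging them, there is a set $X$ with $|X|<k$ such that $X\cup\{z\}$ is a deletion set and $X\cup\{z'\}$ is not.

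The set $X\setminus A$ meets at most $2k-2$ of the pieces $B_1,\dots,B_h$. Hence it avoids some $B_i$ with $i\le2k-1$ and some $B_j$ with $j\ge2k+3$. Put
$$W=B_{i+1}\cdots B_{j-1},\qquad Y=(X\setminus A)\cap V(W),\qquad A'=X\cap A.$$
Obtain $K'$ from $B_{j+1}\cdots B_hKB_1\cdots B_{i-1}$ by deleting its vertices in $X\setminus A$. These are inner vertices, and so are the vertices of $Y$ in $W$.

Call a piece $U\preceq B$ *good* if $\langle K'BUB\rangle-A'\in\mathcal C$. We have $B_i\equiv W\equiv B_j\equiv B$. Therefore $W-Y-z$ is good and $W-Y-z'$ is not. Let $\theta$ be the largest flow of a good piece. By Lemma 5.4, for every $U\preceq B$,
$$U\text{ is good}\iff\operatorname{flow}(U)\le\theta.\tag{2}$$

**Two vertices that are needed together.** The flow of $W-z$ is $p-1$ or $p$. It is $p$ exactly if the factor containing $z$ has flow $p$ without $z$, because linkages of size $p$ can always be concatenated. The same holds for $z'$. So
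$$\operatorname{flow}(W-z)=\operatorname{flow}(W-z')\ge\operatorname{flow}(W-Y-z')>\theta.$$
Likewise, $\operatorname{flow}(W-Y)>\theta$.

Let $Y'\subseteq Y\cup\{z\}$ be inclusion-minimal with $\operatorname{flow}(W-Y')\le\theta$. By the last two inequalities, $Y'$ contains $z$ and some other vertex $y$. Put $W_0=W-(Y'\setminus\{y,z\})$. Then
$$\operatorname{flow}(W_0-y)>\theta,\qquad\operatorname{flow}(W_0-z)>\theta,\qquad\operatorname{flow}(W_0-y-z)\le\theta.\tag{3}$$

**The comparators.** Let $U_m=W_0BW_0\cdots BW_0$ have $m$ factors $W_0$. Let $a_r$ and $b_r$ be the copies of $y$ and $z$ in the $r$-th of these factors. We claim that
$$E_m=\langle K'BU_mB\rangle-A'$$
is an $m$-comparator. We have $U_m-\{a_r,b_{r'}\}\preceq B$. By (2), it suffices to show that this piece has flow at most $\theta$ exactly if $r=r'$.

If $r=r'$, then one factor has flow at most $\theta$ by (3), and hence so does the product. If $r\ne r'$, then by (3) every copy of $W_0$ retains a linkage of size $\theta+1$. Each brick links the ends of one such linkage to the starts of the next. So the flow exceeds $\theta$.

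The pieces $K'$, $B$, and $W_0$ do not depend on $m$, and so (b) follows.

**Square chains.** The graph $E_{m+1}-\{a_1,b_1\}$ lies in $\mathcal C$ and contains $(BW_0)^m-A$. We find a square chain of length $m$ as a minor of the latter. By (3), we have $p\ge1$.

Suppose $p\ge2$. Each factor $B$ consists of at least five copies of $B_1$. In the first and the last copy, contract the component of $B_1-A$ that contains the rails. Two rails join the two resulting vertices by internally disjoint paths of length at least two. Consecutive factors $B$ are joined by a path through $W_0$. This gives the minor.

Suppose $p=1$. Then $\theta=0$. By (3), the terminals of $W_0$ lie in different components of $W_0-A-\{y,z\}$, and both components are adjacent to $y$ and to $z$. Contracting these components and the rails of the bricks gives the minor. ∎

**Remark 5.6.** Given the excluded minors of $\mathcal C$, one can decide whether $\mathcal C$ encodes equality. If none of them is planar, then it does. Otherwise $w$ and $d(2)$ are computable. By the proof above, it remains to ask whether some graph of treewidth at most $w+2$ has more than $d(2)$ types for $k=2$. This is MSO satisfiability on graphs of bounded treewidth, which is decidable [7].

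## 6 Fixed-Parameter Inapproximability

We prove the three lower bounds in turn and then derive Theorem 1.1. Throughout this section we assume $\mathrm{FPT}\ne\mathrm W[1]$.

### 6.1 No Extra Change

**Proposition 6.1.** *For no computable $g$ is there a fixed-parameter algorithm that finds a $(g(k),4)$-solution whenever a $(k,4)$-solution exists.*

We first treat Vertex Cover, using a variant of the clause gadget in [18].

**Construction 1.** Given a Hitting Set instance with parameter $q$, put $k=q+4$ and $\gamma=g(k)$, where we may assume $\gamma\ge k$. List each set $\gamma$ times. For each listed copy $\{x_1,\dots,x_r\}$, create new vertices $a_1,\dots,a_{r+1}$, $b_0,\dots,b_r$, and $c_1,\dots,c_r$, and append $r$ layers. The $i$-th of these contains the triangle $a_ib_ic_i$ and the edges $c_ix_i$ and $b_{i-1}a_i$. The last also contains the edge $b_ra_{r+1}$. ◆

*Proof of Proposition 6.1.* (⇒) Let $X$ be a hitting set of size at most $q$. For each copy, fix $j$ with $x_j\in X$. From its $i$-th triangle, choose $\{a_i,c_i\}$ if $i<j$, $\{a_i,b_i\}$ if $i=j$, and $\{b_i,c_i\}$ if $i>j$. Let $T_t$ be the pair chosen in layer $t$, and let $T_0=\emptyset$. The sets $X\cup T_{t-1}\cup T_t$ are vertex covers and form a $(k,4)$-solution.

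(⇐) Let $U$ be the union of the sets of a $(\gamma,4)$-solution. At least $|U|-\gamma$ vertices are inserted at some step, and at least $|U|-\gamma$ are removed. Hence $2(|U|-\gamma)\le4(\tau-1)$, which gives $|U|<2\tau+\gamma$.

The set $U$ contains at least two vertices of each of the $\tau$ disjoint triangles. So it contains fewer than $\gamma$ elements of the Hitting Set universe. Moreover, each set has a copy in which $U$ contains exactly two vertices per triangle and neither $b_0$ nor $a_{r+1}$.

Suppose that $U$ contains all $c_i$ of this copy. Then $b_{i-1}\notin U$ implies $a_i\in U$, and thus $b_i\notin U$. By induction, the edge $b_ra_{r+1}$ is uncovered, a contradiction. So some $c_i$ is missing, and $x_i\in U$. We have found a hitting set of size less than $g(q+4)$. Theorem 2.1 now proves the proposition for Vertex Cover.

*General classes.* We use the gadget of Lewis and Yannakakis [17]. Choose a connected graph $H\notin\mathcal C$ and a vertex $c$ of $H$ so as to minimize first the largest order $\mu$ of a component of $H-c$, and then the number of components of that order. Let $J$ be the vertex set of a largest component, and let $c'\in J$.

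Modify each layer as follows. Attach to every old vertex $u$ a new copy of $H-J$, with $c=u$. Replace every edge $uv$, oriented arbitrarily, by a new copy of $H[J\cup\{c\}]$, with $c=u$ and $c'=v$.

Delete a vertex cover of the old layer from the new one. Each remaining component has at most one old vertex. If it has one, then removing that vertex leaves only copies of the components of $H-c$ other than $J$, and components of order less than $\mu$. If it has none, then its order is at most $\mu$. Either way it lies in $\mathcal C$, by the choice of $H$. So vertex covers are deletion sets.

Conversely, map each new vertex to the old vertex that plays the role of $c$ in its copy, and map each old vertex to itself. Each old edge $uv$ gives a copy of $H$ that is mapped into $\{u,v\}$. So deletion sets are mapped to vertex covers. Applying one fixed map to all sets increases neither their sizes nor their symmetric differences. ∎

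### 6.2 One Extra Change

An *$m$-selector* is a graph outside $\mathcal C$ with $m$ distinguished vertices, its *ports*, such that deleting any one port leaves a graph in $\mathcal C$. For forests, cycles are selectors.

**Lemma 6.2.** *If $\mathcal C$ is not finitely based, then $m$-selectors can be constructed in time polynomial in $m$.*

*Proof.* There are infinitely many subgraph-minimal graphs outside $\mathcal C$. Each is a subdivision of one of the finitely many excluded topological minors. By Dickson's lemma, there are distinct such graphs $H_1,H_2,\dots$ that subdivide the same graph and in which the length of the path replacing each edge is nondecreasing. For some edge $e$, this length is unbounded.

Subdivide the path of $e$ in $H_1$ another $m$ times, and take the new vertices as ports. The result has $H_1$ as a minor, so it is not in $\mathcal C$. Now delete a port. For large $j$, what remains is a minor of $H_j$ minus a middle vertex of the path of $e$. That graph lies in $\mathcal C$ by the minimality of $H_j$. ∎

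To *place a selector on a set* $P$ in a layer means to add a $|P|$-selector with port set $P$. Its other vertices are new, and we call them *private* to the layer. We place a comparator on two disjoint ordered $m$-sets in the same way, using them as $a_1,\dots,a_m$ and $b_1,\dots,b_m$.

**Proposition 6.3.** *If $\mathcal C$ is not finitely based, then no fixed-parameter algorithm finds a $(k,1)$-solution whenever a $(k,0)$-solution exists.*

*Proof.* As in [1], each layer will represent a family of disjoint sets. Take a Multicolored Clique instance with color classes $V_1,\dots,V_q$, and let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. We may assume $q\ge2$, $|V_i|\ge2$, and $E_{ij}\ne\emptyset$. The sets $V_i$ and $E_{ij}$ form a *base partition* of the vertices and edges into $k=q+\binom q2$ parts.

For all $i\ne j$ and $v\in V_i$, form another partition by replacing $V_i$ and $E_{ij}$ with
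$$\{v\}\cup\{e\in E_{ij}\mid v\notin e\}\quad\text{and}\quad(V_i\setminus\{v\})\cup\{e\in E_{ij}\mid v\in e\}.$$
For each partition, including the base partition, create a layer with a selector on every part.

(⇒) The vertices and edges of a multicolored clique meet every part of every partition. Using them in all layers gives a $(k,0)$-solution.

(⇐) In a $(k,1)$-solution, each set meets the $k$ disjoint selectors of its layer. So it has size exactly $k$ and contains no vertex private to another layer. Sets of equal size have a symmetric difference of even size. Hence all sets equal one set $S$, which contains no private vertex.

By the base partition, $S$ consists of vertices $v_i\in V_i$ and edges $e_{ij}\in E_{ij}$. The partition for $i$, $j$, and $v_i$ forces $v_i\in e_{ij}$. So the $v_i$ form a clique. ∎

### 6.3 Sublinearly Many Extra Changes

**Proposition 6.4.** *Let $\mathcal C$ encode equality, and let $g\in o(k)$ be computable. Then no fixed-parameter algorithm finds a $(k+g(k),g(k))$-solution whenever a $(k,0)$-solution exists.*

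Comparators are available by Observation 3.3 and Theorem 5.1. Selectors are available by Observation 3.3 and Lemma 6.2.

We store many copies of a candidate hitting set and keep comparing them along an expander, as in the replication technique of Papadimitriou and Yannakakis [23]. A solution may eventually alter every copy, but it can never alter the majority value.

By Gabber and Galil [12], there are constants $D$ and $0<\alpha\le1$ with the following property. For every square number $M$, one can construct permutations $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_D$ of $[M]$ such that, in the graph $\Gamma$ with edges $\{j,\sigma_e(j)\}$, every set $U$ with $|U|\le M/2$ has at least $\alpha|U|$ neighbors outside $U$.

**Construction 2.** Take a Hitting Set instance with universe $[m]$, nonempty sets, and parameter $q$. Find the least square $M$ such that $k=2qM$ and $\gamma=g(k)$ satisfy
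$$(D+1)(D+7)\gamma<\alpha M/12.\tag{4}$$
It exists because $g\in o(k)$, and it is computable from $q$.

For $r\in[q]$, $s\in\{0,1\}$, and $j\in[M]$, create a *cell* $(r,s,j)$. It consists of $m$ vertices with *values* $1,\dots,m$. For each set $F$ of the instance, append a *round* of $D+3$ layers:

1. two layers, each with a selector on every cell;
2. for each $e\in[D]$, a layer with a comparator on the cells $(r,0,j)$ and $(r,1,\sigma_e(j))$ for all $r$ and $j$;
3. a layer that has, for each $j$, one selector on all vertices with value in $F$ in the cells $(1,0,j),\dots,(q,0,j)$.

We call the gadgets in (2) and (3) *tests* with *index* $j$. The gadgets within each layer are disjoint. ◆

*Proof of Proposition 6.4.* (⇒) Let $\{x_1,\dots,x_q\}$ be a hitting set, with repetitions allowed. From each cell $(r,s,j)$, take the vertex of value $x_r$. This set of $k$ vertices is a deletion set of every layer.

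(⇐) Take a $(k+\gamma,\gamma)$-solution and fix a round. Let $S$ and $S'$ be the sets in its first two layers.

The set $S'$ meets the $k$ selectors of the second layer, so it has at most $\gamma$ vertices private to the first. Hence $S$ has at most $2\gamma$ such vertices, and so it meets at least $k-2\gamma$ cells. Choose a set $T$ with one vertex from each cell, taken from $S$ where possible. Then $|T\setminus S|\le2\gamma$ and $|S\setminus T|\le3\gamma$.

Consequently, every solution set of the round differs from $T$ in at most $(D+7)\gamma$ vertices. So in each layer, all but $(D+7)\gamma$ tests lie in $\mathcal C$ after deleting $T$. Call $j$ *bad* if some test of the round with index $j$ does not. By (4), fewer than $\alpha M/12$ indices are bad.

Let $x(j)\in[m]^q$ list the values of $T$ in the cells $(r,0,j)$. If $j$ is not bad, then some entry of $x(j)$ lies in the set $F$ of the round. If neither $j$ nor $j'=\sigma_e(j)$ is bad, then $x(j)=x(j')$, because both agree with the values of $T$ in the cells $(r,1,j')$.

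Delete the bad indices from $\Gamma$. The components of order at most $M/2$ contain fewer than $M/4$ vertices in total. Otherwise, some union of them would have between $M/4$ and $M/2$ vertices, and thus at least $\alpha M/4$ bad neighbors. So one component has more than $2M/3$ vertices. On it, $x(j)$ is a constant vector $x$, and $x$ has an entry in $F$.

The sets $T$ of consecutive rounds differ in at most $5\gamma+(D+3)\gamma+5\gamma<M/3$ vertices, by (4). Their large components share more than $M/3$ indices. So both rounds yield the same vector $x$. Thus $x$ is the same in all rounds, and its entries form a hitting set of size at most $q$.

An algorithm as in the proposition would therefore put Hitting Set in FPT. ∎

### 6.4 Proof of Theorem 1.1

By Observation 3.3, exactly one of the three cases applies. The lower bounds are Propositions 6.1, 6.3, and 6.4.

In case (1), combine Observation 3.2 with Theorem 4.1(1) for $\lambda=1$.

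In case (2), Theorem 5.1(a) holds. Let $w$ bound the treewidth of $\mathcal C$. If some layer has treewidth more than $w+k$, then there is no solution. Otherwise, we compute the types of each layer by evaluating the MSO formula "$u$ and $v$ have the same type" on all pairs of vertices. This formula depends only on $k$ and $\mathcal C$. Each layer has at most $d(k)$ types, so Theorem 4.1(2) with $\lambda=1$ completes the proof. ∎

## 7 Conclusion

The W[1]-hardness of Multistage Vertex Cover depends on meeting the change budget exactly. One extra change, even if granted only rarely, restores fixed-parameter tractability, whereas larger covers do not. For all classes with connected excluded minors, the ability to encode equality is the only obstacle to a constant excess.

Three questions remain. Can Multistage Vertex Cover be solved with excess $1$ in $2^{O(k)}\tau n^{O(1)}$ time? Is the number of types in Theorem 5.1(a) polynomial in $k$? Finally, what happens for minor-closed classes that are not closed under disjoint unions? Our lower bounds use this closure to put many gadgets into one layer.

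## References

[1] A. Agrawal, D. Lokshtanov, A. E. Mouawad, S. Saurabh. Simultaneous feedback vertex set: A parameterized perspective. arXiv:1510.01557.

[2] E. Bampis, B. Escoffier, A. Kononov. LP-based algorithms for multistage minimization problems. arXiv:1909.10354.

[3] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25(6), 1996.

[4] R. Bredereck, T. Fluschnik, A. Kaczmarczyk. When votes change and committees should (not). *IJCAI*, 2022.

[5] M. Chimani, N. Troost, T. Wiedera. A general approach to approximate multistage subgraph problems. arXiv:2107.02581.

[6] A. Chiplunkar, S. Vishwanathan. Metrical service systems with multiple servers. arXiv:1206.5392.

[7] B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.

[8] P. Damaschke. Parameterized enumeration, transversals, and imperfect phylogeny reconstruction. *Theor. Comput. Sci.* 351(3), 2006.

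[9] D. Eisenstat, C. Mathieu, N. Schabanel. Facility location in evolving metrics. *ICALP*, 2014.

[10] T. Fluschnik, R. Niedermeier, V. Rohm, P. Zschoche. Multistage vertex cover. *IPEC*, 2019. arXiv:1906.00659.

[11] T. Fluschnik, R. Niedermeier, C. Schubert, P. Zschoche. Multistage s-t path: Confronting similarity with dissimilarity. arXiv:2002.07569.

[12] O. Gabber, Z. Galil. Explicit constructions of linear-sized superconcentrators. *J. Comput. Syst. Sci.* 22(3), 1981.

[13] J. Guo, J. Gramm, F. Hüffner, R. Niedermeier, S. Wernicke. Compression-based fixed-parameter algorithms for feedback vertex set and edge bipartization. *J. Comput. Syst. Sci.* 72(8), 2006.

[14] A. Gupta, K. Talwar, U. Wieder. Changing bases: Multistage optimization for matroids and matchings. *ICALP*, 2014.

[15] K. Heeger, A.-S. Himmel, F. Kammer, R. Niedermeier, M. Renken, A. Sajenko. Multistage graph problems on a global budget. arXiv:1912.04392.

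[16] Karthik C. S., B. Laekhanukit, P. Manurangsi. On the parameterized complexity of approximating dominating set. *J. ACM* 66(5), 2019. arXiv:1711.11029.

[17] J. M. Lewis, M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. Syst. Sci.* 20(2), 1980.

[18] D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms* 14(2), 2018.

[19] N. Robertson, P. D. Seymour. Graph minors V, XIII, and XX. *J. Combin. Theory Ser. B* 41 (1986), 63 (1995), and 92 (2004).

[20] R. Saito, Y. Tamura. $k$-Product lists for (generalized) feedback vertex sets: A tool for designing FPT algorithms. arXiv:2611.15024.

[21] I. Sau, G. Stamoulis, D. M. Thilikos. $k$-Apices of minor-closed graph classes. II. Parameterized algorithms. *ACM Trans. Algorithms* 18(3), 2022.

[22] R. Thomas. A Menger-like property of tree-width: The finite case. *J. Combin. Theory Ser. B* 48(1), 1990.

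[23] C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43(3), 1991.
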